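\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}

\renewcommand{\thesubsection}{\thesection\Alph{subsection}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Rep}{\mathbf{Rep}\,}
\newcommand{\Fund}{\mathbf{Fund}\,}
\newcommand{\Web}{\mathbf{Web}}
\newcommand{\AWeb}{\mathbf{AWeb}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
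\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AdId}{AdId}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Annular webs and Levi representations without bases]
{Annular webs and Levi representations without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacabanne, Tubbenhauer and Vaz showed that a quotient of the category of annular
quantum $\gl_n$ webs describes the representations of a Levi subalgebra
$\ell\subseteq\gl_n$. We give a short proof that uses no bases and treats the
classical and the quantum case together. We also correct their generators for the
ideal of relations: evaluating essential circles is enough exactly when $\ell$ is
the Cartan subalgebra, and otherwise one cyclotomic relation has to be added.
\end{abstract}

\subjclass[2020]{Primary 17B37; Secondary 18M15, 18M30, 20C08}
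\keywords{Annular webs, Levi subalgebras, affinization, Ariki--Koike algebras}

\maketitle
\tableofcontents

\section{Introduction}

Positive integers $l_1,\dots,l_d$ with sum $n$ are fixed for the whole paper, and
$\ell=\gl_{l_1}\oplus\dots\oplus\gl_{l_d}\subseteq\gl_n$.

\subsection{Webs in the plane and on the annulus}

Planar webs present the category of $U_q(\gl_n)$-representations generated by the
exterior powers of the vector representation $V$ \cite{CKM}. After restriction to
$\ell$ there are more intertwiners, beginning with the projections onto the blocks
of $V=V_1\oplus\dots\oplus V_d$. Lacabanne, Tubbenhauer and Vaz \cite{LTV} obtain
them by drawing webs on an annulus, and letting the strand $x$ that winds once
around it act on $V_i$ by a variable $u_i$.

This defines a functor $F$ from annular webs to $U_q(\ell)$-representations. The
main theorem of \cite[Section 6]{LTV} says that annular webs modulo $\ker F$ are
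equivalent to the category of $U_q(\ell)$-representations generated by the exterior
powers, that the equivalence is pivotal for $q=1$, and that $\ker F$ is generated by
relations which evaluate the essential circles.

\subsection{The main result and earlier work}

We prove this as Theorem \ref{T:main}, over the same ground fields, with one
necessary correction. Unless $\ell$ is the Cartan subalgebra, the circle evaluations
do \emph{not} generate $\ker F$ as a tensor ideal of annular webs, and one has to add
\[
(x-u_1)\cdots(x-u_d)=0.
\]
The reason is easy to see for $q=1$. There $x$ behaves like a matrix, the essential
circles are the coefficients of its characteristic polynomial, and these do not
detect Jordan blocks. Section \ref{SS:needed} contains the counterexample and an
exact comparison with the statement in \cite{LTV}.

The proof in \cite[Section 7]{LTV}, which is the only one we know of, checks the
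annular relations by diagrammatic calculations with full twists, builds bases from
colored permutations for $q=1$, and reaches $q\neq1$ through a filtration. We replace
all of this by four observations.
\begin{enumerate}
\item $F$ exists because $U_q(\ell)$ has a braiding and a twist. It kills the
relations because the braidings of $\gl_n$ and $\ell$ differ by a unitriangular
operator.
\item In a limit of the $u_i$ the winding strand produces the block projections.
So an Ariki--Koike algebra surjects onto $\End_\ell(V^{\otimes m})$.
\item After tensoring with a power of the determinant, every annular web comes from
such an algebra.
\item These algebras are semisimple and closed webs are scalars. This leaves no
room for further relations.
\end{enumerate}
In particular, we never have to determine which antisymmetrizers or which simple
Ariki--Koike modules vanish in the quotient.

No result of \cite{LTV} is used. We take from the literature the planar web theorem,
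standard facts on $U_q(\gl_n)$ including ordinary quantum Schur--Weyl duality, the
formal properties of diagrams on a cylinder, and the upper bound $d^m m!$ for the
dimension of an Ariki--Koike algebra. Each is stated where it is needed.

Several of the ideas have earlier sources. The Cartan case for $q=1$ is due to
Queffelec--Wedrich \cite{QW}. Annular webs were studied as a horizontal trace by
Cautis--Kamnitzer \cite{CK}, and letting coils act by a braiding and a twist is a
construction of Mousaaid--Savage \cite{MS}. The surjectivity in (b) is part of the
duality of Ariki--Terasoma--Yamada \cite{ATY} and Sakamoto--Shoji \cite{SS}, and the
semisimplicity in (d) is due to Ariki--Koike \cite{AK} and Ariki \cite{Ar}. We
reprove both, by a limit which resembles the asymptotics of fusion operators in
\cite{EV}. Twisting by the determinant is classical, and (d) is a version of the
folklore fact that a semisimple rigid category with simple unit has no nonzero
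proper tensor ideal. Our relations are the web analog of the equations for quantum
conjugacy classes of Donin--Mudrov \cite{DM}, and Section \ref{SS:cartan} is a web
form of the quantum Cayley--Hamilton identity, see \cite{PS} and
\cite[Section 10]{CK}. For cyclotomic quotients of related web categories see
\cite{SSW}, and for affinizations as module categories see \cite{SSS}.

\section{Notation and conventions}

\begin{Notation}
We work over a field $\K$ with an element $q\neq0$. Either $q$ is not a root of
unity and the characteristic is arbitrary, or $q=1$ and the characteristic is zero.
The field contains variables $u_1,\dots,u_d$, that is, elements which are
algebraically independent over the subfield $\K_0$ generated by $q$.
\end{Notation}

\begin{Notation}
Monoidal categories are $\K$-linear and treated as strict, with unit $\one$. We write
composition as juxtaposition, abbreviate $X^{\otimes m}$ to $X^m$, and use the duality
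morphisms $\coev_X\colon\one\to X\otimes X^*$ and $\ev_X\colon X^*\otimes X\to\one$.
Additive idempotent completion is denoted by $\AdId$.

An \emph{ideal} is a family of subspaces of the hom-spaces that is closed under
composition on both sides. It is a \emph{right tensor ideal} if it is also closed
under all $-\otimes\id_Y$, and a \emph{two-sided tensor ideal} if it is moreover
closed under all $\id_Y\otimes-$.
\end{Notation}

\section{Webs in the plane}\label{S:plane}

Let $\Rep\gl_n$ be the category of finite dimensional type $1$ representations of
$U_q(\gl_n)$; for $q=1$ we mean rational representations of $\mathrm{GL}_n$. Let $V$
be the vector representation with basis $v_1,\dots,v_n$, and let $\Lambda^k$ be its
$k$th quantum exterior power. The tensor products of the $\Lambda^k$ and their duals
are the objects of the full subcategory $\Fund\gl_n$. We give $\Lambda^k$ degree $k$
and its dual degree $-k$, and extend additively. In all categories below there are
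no nonzero morphisms between objects of different degrees.

We use the following standard facts.
\begin{enumerate}
\item $\Rep\gl_n$ is split semisimple, and its simple objects have the classical
characters \cite{APW,Ja}. In particular, the objects of $\Fund\gl_n$ span its
Grothendieck group.

\item The $R$-matrix gives a braiding $\beta$, with
\[
\beta_{V,V}(v_a\otimes v_b)=
\begin{cases}
q\,v_a\otimes v_a&\text{if }a=b,\\
v_b\otimes v_a&\text{if }a<b,\\
v_b\otimes v_a+(q-q^{-1})\,v_a\otimes v_b&\text{if }a>b.
\end{cases}
\]

\item \emph{Schur--Weyl duality} \cite{Ji,DPS}. The algebra $\End_{\gl_n}(V^m)$ is
generated by $T_1,\dots,T_{m-1}$, where $T_j$ is $\beta_{V,V}$ on the factors $j$ and
$j+1$. It has dimension $m!$ if $n\geq m$.

\item \emph{The planar web theorem} (\cite{CKM}; see \cite{El,LT} for $\gl_n$ and
general ground rings). The category $\Web$ of exterior $\gl_n$ webs is pivotally
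equivalent to $\Fund\gl_n$. An upward strand labeled $k$ corresponds to $\Lambda^k$,
and overcrossings correspond to $\beta$.
\end{enumerate}
We identify $\Web$ with $\Fund\gl_n$ and call its morphisms \emph{planar}. The
determinant $D=\Lambda^n$ is invertible, with inverse $D^*$.

\begin{Lemma}\label{L:retract}
For each object $X$ and all large $k$, the object $X\otimes D^k$ is a retract of
$V^m$, where $m=\deg X+kn$. That is, there are planar morphisms
$\iota_X\colon X\otimes D^k\to V^m$ and $\pi_X\colon V^m\to X\otimes D^k$ with
$\pi_X\iota_X=\id$.
\end{Lemma}

\begin{proof}
For $0\leq a\leq n$ we have $(\Lambda^a)^*\otimes D\cong\Lambda^{n-a}$, and $\Lambda^a$
is a summand of $V^a$.
\end{proof}

\section{Webs on the annulus}

\subsection{The annular category}

\begin{Definition}
The category $\AWeb$ of \emph{annular webs} is obtained from $\Web$ by adjoining
invertible \emph{coils} $\rho_{X,Y}\colon X\otimes Y\to Y\otimes X$, subject to
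\begin{equation}\label{E:coil}
\rho_{X\otimes Y,Z}=\rho_{Y,Z\otimes X}\,\rho_{X,Y\otimes Z},
\qquad
\rho_{X',Y'}(f\otimes g)=(g\otimes f)\rho_{X,Y}
\end{equation}
for planar $f\colon X\to X'$ and $g\colon Y\to Y'$. We put $x=\rho_{V,\one}$.
\end{Definition}

The coil $\rho_{X,Y}$ carries the strands of $X$ leftwards across the cut of the
annulus. In \cite{LTV} the generators are the coils for which $X$ is one strand. The
first relation in \eqref{E:coil} then defines the other coils, and the second amounts
to the isotopies that slide a vertex, cup or cap across the cut or past a coil.

Thus $\AWeb$ is the affinization of $\Web$ in the sense of \cite[Definition 2.1]{MS},
whose coils are the inverses of ours. Superposition of annuli extends the tensor
product of $\Web$ to $\AWeb$ \cite[Proposition 2.5]{MS}, with
\begin{equation}\label{E:tensor}
\rho_{X,Y}\otimes\id_Z=(\id_Y\otimes\beta_{X,Z}^{-1})\rho_{X,Y\otimes Z},
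\qquad
\id_Z\otimes\rho_{X,Y}=\rho_{X,Z\otimes Y}(\beta_{Z,X}\otimes\id_Y).
\end{equation}
The pivotal structure is given by the planar cups and caps.

\subsection{Closures and essential circles}

Given a planar $f\colon Y\otimes Z\to Z\otimes Y$, we can join the two ends labeled $Z$
around the annulus. This gives the \emph{closure}
\[
\langle f\rangle=(\ev_Z\otimes\id_Y)(\id_{Z^*}\otimes f)\,
\rho_{Z,Z^*\otimes Y}\,(\coev_Z\otimes\id_Y)\in\End_{\AWeb}(Y).
\]
Cutting the annulus open shows that closures span $\End_{\AWeb}(Y)$, and isotopies give
\begin{equation}\label{E:closure}
\langle(h\otimes\id_Y)g\rangle=\langle g(\id_Y\otimes h)\rangle,
\qquad
\langle(\id_Z\otimes f')(f\otimes\id_{Z'})\rangle=\langle f'\rangle\langle f\rangle
\end{equation}
for planar $g\colon Y\otimes Z\to Z'\otimes Y$, $h\colon Z'\to Z$ and
$f'\colon Y\otimes Z'\to Z'\otimes Y$. Formally, these statements are the
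identification of the affinization of a rigid category with its horizontal trace
\cite[Theorem 9.4]{MS}.

For $Y=\one$ we get the \emph{essential circles}
$c_Z=\langle\id_Z\rangle=\ev_Z\,\rho_{Z,Z^*}\,\coev_Z$. The next lemma is well known.

\begin{Lemma}\label{L:closed}
The algebra $\End_{\AWeb}(\one)$ is generated by the circles $c_{\Lambda^k}$ and
$c_{(\Lambda^k)^*}$ for $1\leq k\leq n$.
\end{Lemma}

\begin{proof}
For $Y=\one$ we have $\langle hg\rangle=\langle gh\rangle$. So closure is a trace on
$\Fund\gl_n$, and it extends to a trace on the additive idempotent completion
$\Rep\gl_n$. On a split semisimple category the values of a trace are spanned by its
values on identity morphisms, and these define an additive map on the Grothendieck
group. Hence the $c_Z$ for $Z$ in $\Fund\gl_n$ span $\End_{\AWeb}(\one)$. Finally,
$c_{Z\otimes Z'}=c_{Z'}c_Z$ by \eqref{E:closure}.
\end{proof}

\subsection{The quotient}

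\begin{Definition}
Let $\mathbf{z}$ be the list of the $n$ scalars $q^{1-2r}u_i$ with $1\leq i\leq d$ and
$1\leq r\leq l_i$, and let $e_k$ be the $k$th elementary symmetric polynomial. The
\emph{Levi evaluations} of \cite{LTV} are
\[
c_{\Lambda^k}-e_k(\mathbf{z}),\qquad c_{(\Lambda^k)^*}-e_k(\mathbf{z}^{-1})
\qquad(1\leq k\leq n).
\]
The \emph{cyclotomic element} is $\chi=(x-u_1)\cdots(x-u_d)\in\End_{\AWeb}(V)$.
Let $\J_0$ be the right tensor ideal generated by the Levi evaluations, let $\J$ be
the one generated by these and $\chi$, and put $\Q=\AWeb/\J$.
\end{Definition}

The functors $-\otimes Y$ descend to $\Q$, and $-\otimes D$ is an autoequivalence of
$\Q$. Together with Lemma \ref{L:closed} this gives
\begin{equation}\label{E:scalar}
\End_{\Q}(D^k)=\K\cdot\id\qquad\text{for all }k\geq0.
\end{equation}

\section{Representations of Levi subalgebras}

\subsection{Braiding and twist}

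Define $\Rep\ell$ like $\Rep\gl_n$, using the Hopf subalgebra
$U_q(\ell)=\bigotimes_iU_q(\gl_{l_i})$. The category $\Fund\ell$ has the same objects
as $\Fund\gl_n$, with all $U_q(\ell)$-equivariant maps as morphisms. We write
$V=V_1\oplus\dots\oplus V_d$, where $V_i$ is spanned by the $i$th block of $l_i$
consecutive basis vectors. The category $\Rep\ell$ is semisimple, and each simple
object is a summand of a tensor product of the $V_i$ and their duals. Therefore
\begin{equation}\label{E:completion}
\AdId(\Fund\ell)\simeq\Rep\ell.
\end{equation}

We recall the ribbon structure of $\Rep\ell$, see \cite{Ja,Ka}. Weights lie in
$\mathbb{Z}^n$, with its standard form, and $2\varrho$ is the sum of the positive roots
of $\ell$. The braiding $\beta^\ell$ comes from the product of the $R$-matrices of
the blocks. It agrees with $\beta$ on $V_i\otimes V_i$ and is the flip on
$V_i\otimes V_j$ for $i\neq j$. If one tensor factor is $D$ or $D^*$, then $\beta^\ell$
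and $\beta$ agree: both are $v\otimes w\mapsto q^{(\mu,\nu)}w\otimes v$ on vectors of
weights $\mu$ and $\nu$. The ribbon twist $\vartheta$ acts on the simple module of
highest weight $\lambda$ by $q^{(\lambda,\lambda+2\varrho)}$, and the quantum trace of
$f\in\End_\ell(Z)$ is
\begin{equation}\label{E:trace}
\ev_Z\,\beta^\ell_{Z,Z^*}(\vartheta_Zf\otimes\id_{Z^*})\,\coev_Z
=\sum_\mu q^{(\mu,2\varrho)}\operatorname{tr}\big(f\text{ on the weight space }\mu\big).
\end{equation}

Let $|\mu|_i$ be the sum of the entries of $\mu$ in the $i$th block, and let $\zeta$
act on vectors of weight $\mu$ by $\prod_i(q^{-l_i}u_i)^{|\mu|_i}$. This is a monoidal
automorphism of the identity functor of $\Rep\ell$. So $\theta=\vartheta\zeta$ is a
natural automorphism with
\begin{equation}\label{E:twist}
\theta_{X\otimes Y}=\beta^\ell_{Y,X}\beta^\ell_{X,Y}(\theta_X\otimes\theta_Y),
\qquad\theta_{V_i}=u_i.
\end{equation}

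\subsection{Comparing the two braidings}

For an object $Z$ of $\Fund\gl_n$, let $Z_h$ be the sum of its weight spaces with
$\sum_ii\,|\mu|_i=h$. These are $U_q(\ell)$-submodules, and for $Z=V$ they are the
blocks $V_h$. Put $Z_{<h}=\bigoplus_{h'<h}Z_{h'}$ and
\[
N_{Z,Y}=\beta_{Z,Y}^{-1}\,\beta^\ell_{Z,Y}\in\End_\ell(Z\otimes Y).
\]

\begin{Lemma}\label{L:triangular}
The operator $N_{Z,Y}-\id$ maps $Z_h\otimes Y$ into $Z_{<h}\otimes Y$.
\end{Lemma}

\begin{proof}
Since $\beta^\ell_{Z,Y}$ maps $Z_h\otimes Y$ onto $Y\otimes Z_h$, it suffices to show
that $\beta_{Z,Y}-\beta^\ell_{Z,Y}$ maps $Z_h\otimes Y$ into $Y\otimes Z_{<h}$. For
$Z=Y=V$ this holds because the difference is $q-q^{-1}$ times the projection onto
$\bigoplus_{i>j}V_i\otimes V_j$. If $Z$ or $Y$ is $D^*$, the difference is zero. In each
variable the property passes to tensor products by the hexagon identities, and to
planar retracts by naturality. By Lemma \ref{L:retract} it holds for all objects.
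\end{proof}

\section{The equivalence}

\subsection{The statement}

Define $F\colon\AWeb\to\Fund\ell$ as restriction on planar morphisms, and by
\begin{equation}\label{E:functor}
F(\rho_{X,Y})=\beta^\ell_{X,Y}(\theta_X\otimes\id_Y).
\end{equation}
So $F(\rho_{V,Y})$ is $u_i\beta^\ell$ on $V_i\otimes Y$, and $F$ is the functor of
\cite{LTV}. As there, the \emph{Levi ideal} is $\I=\ker F$.

\begin{Theorem}\label{T:main}
The functor $F$ is well defined, and the following hold.
\begin{enumerate}
\item It induces the vertical equivalences in the commuting diagram
\[
\begin{tikzcd}
\AWeb\ar[r]\ar[rd,"F"']&\AWeb/\I\ar[r]\ar[d,"\simeq"]&\AdId(\AWeb/\I)\ar[d,"\simeq"]\\
&\Fund\ell\ar[r]&\Rep\ell.
\end{tikzcd}
\]
The Levi ideal is the right tensor ideal generated by the Levi evaluations and $\chi$.

\item For $q=1$ this is a diagram of pivotal categories, and the Levi ideal is the
two-sided tensor ideal generated by the Levi evaluations and $\chi$.

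\item If $l_1=\dots=l_d=1$, then $\chi$ can be omitted in \textup{(a)} and \textup{(b)}.
\end{enumerate}
\end{Theorem}

The proof occupies Section \ref{S:proof}. First we explain why $\chi$ appears.

\subsection{The cyclotomic relation is needed}\label{SS:needed}

\begin{Proposition}\label{P:needed}
Suppose that some $l_i\geq2$. Then $\chi\notin\J_0$. For $q=1$, the element $\chi$ is
not even in the two-sided tensor ideal generated by the Levi evaluations.
\end{Proposition}

\begin{proof}
Let $q=1$. Choose a matrix $g\in\mathrm{GL}_n(\K)$ which has characteristic polynomial
$\prod_i(t-u_i)^{l_i}$ and is not diagonalizable. Send planar webs to their underlying
linear maps, and $\rho_{X,Y}$ to $v\otimes w\mapsto w\otimes gv$. This respects
\eqref{E:coil} and \eqref{E:tensor}, so it defines a monoidal functor to vector spaces.
It sends $c_Z$ to the trace of $g$ on $Z$, and hence kills the two-sided tensor ideal
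generated by the Levi evaluations. But it sends $\chi$ to $\prod_i(g-u_i)\neq0$.

Let $q\neq1$. Consider the functor \eqref{E:functor} for the Cartan subalgebra, with
the $n$ parameters $q^{2-2r}u_i$, where $1\leq r\leq l_i$. These give the same list
$\mathbf{z}$, so this functor kills $\J_0$ by Lemma \ref{L:well} below. It does not
kill $\chi$, because the image of $x$ has the eigenvalue $q^{-2}u_i$ whenever
$l_i\geq2$.
\end{proof}

\begin{Remark}
The equivalences and the pivotality in Theorem \ref{T:main} are exactly as stated in
\cite{LTV}. The statements about generators compare as follows.

For $q=1$, it is asserted in \cite{LTV} that the Levi evaluations alone generate $\I$
as a two-sided tensor ideal. By Theorem \ref{T:main} and Proposition \ref{P:needed},
this is true for the Cartan subalgebra and false for every other $\ell$. The relation
$\chi=0$ enters the spanning argument of \cite[Section 7]{LTV} where the block
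projectors are taken to span the algebra generated by the coil.

For $q\neq1$, the assertion in \cite{LTV} refers to the tensor product of $\Fund\ell$
pulled back along $F$. Such a product of $f$ and $g$ is a lift of $F(f)\otimes F(g)$, so
it is specified only modulo $\I$. An ideal closed under all these products contains
all lifts of zero. Read in this way, the assertion is equivalent to the Levi
evaluations lying in $\I$, which is part of Theorem \ref{T:main}(a). We use right
tensor ideals because they give a presentation that does not refer to $F$.
\end{Remark}

\section{Proof of the main theorem}\label{S:proof}

\subsection{The functor and the relations}

In the following lemma the $u_i$ may be arbitrary nonzero scalars.

\begin{Lemma}\label{L:well}
The functor $F$ is well defined, it kills $\J$, and
$F(f\otimes\id_D)=F(f)\otimes\id_D$ for all $f$. For $q=1$ it is pivotal.
\end{Lemma}

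\begin{proof}
The second relation in \eqref{E:coil} is preserved because $\beta^\ell$ and $\theta$ are
natural. For the first, the hexagon identities and \eqref{E:twist} give
\[
F(\rho_{Y,Z\otimes X})F(\rho_{X,Y\otimes Z})
=\beta^\ell_{X\otimes Y,Z}
\big(\beta^\ell_{Y,X}\beta^\ell_{X,Y}(\theta_X\otimes\theta_Y)\otimes\id_Z\big)
=F(\rho_{X\otimes Y,Z}).
\]
Next, \eqref{E:tensor} and a hexagon identity give
\begin{equation}\label{E:defect}
F(\rho_{X,Y}\otimes\id_Z)=(\id_Y\otimes N_{X,Z})\big(F(\rho_{X,Y})\otimes\id_Z\big).
\end{equation}
As $N_{X,D}=\id$, the functor commutes with $-\otimes D$. For $q=1$ both braidings are
the flip, so $F$ respects both formulas in \eqref{E:tensor} and is monoidal. It is
then pivotal because cups and caps are planar.

It remains to treat the generators of $\J$. By \eqref{E:defect} we have
$F(x\otimes\id_Y)=N_{V,Y}(\theta_V\otimes\id_Y)$. By Lemma \ref{L:triangular} this is
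block triangular with the scalars $u_1,\dots,u_d$ as diagonal blocks. Hence
$F(\chi\otimes\id_Y)=0$. Again by \eqref{E:defect},
\[
F(c_Z\otimes\id_Y)=(\ev_Z\otimes\id_Y)(\id_{Z^*}\otimes N_{Z,Y})(\kappa\otimes\id_Y),
\qquad\kappa=F(\rho_{Z,Z^*})\,\coev_Z.
\]
The image of $\kappa$ lies in $\bigoplus_h(Z_h)^*\otimes Z_h$, and $\ev_Z$ vanishes on
$(Z_h)^*\otimes Z_{<h}$. So Lemma \ref{L:triangular} lets us replace $N_{Z,Y}$ by the
identity. What is left is $\id_Y$ times the quantum trace of $\zeta_Z$. By
\eqref{E:trace} that trace is the character of $Z$ evaluated at the scalars
$q^{l_i+1-2r}\cdot q^{-l_i}u_i$, that is, at $\mathbf{z}$. For $\Lambda^k$ and its dual
we get $e_k(\mathbf{z})$ and $e_k(\mathbf{z}^{-1})$.
\end{proof}

We also write $F$ for the induced functor $\Q\to\Fund\ell$. The goal is to show that
it is fully faithful.

\subsection{Tensor powers of the vector representation}

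For $m\geq1$, the \emph{Ariki--Koike algebra} $\mathcal{H}_m$ has generators
$T_0,\dots,T_{m-1}$ and relations
\begin{gather*}
\textstyle\prod_i(T_0-u_i)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad
T_jT_k=T_kT_j\quad(|j-k|>1),\\
(T_j-q)(T_j+q^{-1})=0,\qquad T_jT_{j+1}T_j=T_{j+1}T_jT_{j+1}\quad(j\geq1).
\end{gather*}
All we need about it is $\dim\mathcal{H}_m\leq d^m m!$ \cite{AK}.

Let $B_m\subseteq\End_\Q(V^m)$ be the subalgebra generated by
$T_0=x\otimes\id_{V^{m-1}}$ and the crossings $T_1,\dots,T_{m-1}$. By \eqref{E:tensor} we
have $T_1T_0T_1=\id_V\otimes x\otimes\id_{V^{m-2}}$. So the relations involving $T_0$
follow from $\chi=0$ and the interchange law, and $B_m$ is a quotient of
$\mathcal{H}_m$.

\begin{Lemma}\label{L:thin}
We have $F(B_m)=\End_\ell(V^m)$, and $B_m$ is semisimple.
\end{Lemma}

\begin{proof}
Let $E$ be the algebra $\End_\ell(V^m)$ over $\K_0$; the one over $\K$ is its scalar
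extension. Write $V^m=\bigoplus_sV_s$, where $V_s=V_{s_1}\otimes\dots\otimes V_{s_m}$, and
let $p_a^{(j)}$ project onto the summands with $s_j=a$.

\emph{Step 1: the $p_a^{(1)}$ and $T_1,\dots,T_{m-1}$ generate $E$.}
For $a\neq b$, the operator $p_b^{(j)}T_jp_a^{(j)}$ flips the factors $j$ and $j+1$ of
$V_s$ if $(s_j,s_{j+1})=(a,b)$, and kills all other $V_s$. Hence
\[
p_a^{(j)}p_b^{(j+1)}=p_a^{(j)}T_jp_b^{(j)}T_jp_a^{(j)}\quad(a\neq b),
\qquad
p_a^{(j)}p_a^{(j+1)}=p_a^{(j)}-\sum_{b\neq a}p_a^{(j)}p_b^{(j+1)}.
\]
By induction on $j$ we obtain all $p_a^{(j)}$, so all projections onto the $V_s$, and
all flips of adjacent factors from different blocks. The flips identify $V_s$ with
some $V_1^{m_1}\otimes\dots\otimes V_d^{m_d}$. There are no nonzero maps between two
different modules of this form, and by Schur--Weyl duality the endomorphisms of each
are generated by the $T_j$ inside the blocks. This proves the claim. It also shows
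that, if all $l_i\geq m$,
\begin{equation}\label{E:dimension}
\dim E=\sum_{m_1+\dots+m_d=m}\binom{m}{m_1,\dots,m_d}^2m_1!\cdots m_d!=d^m m!.
\end{equation}

\emph{Step 2: a limit.}
The element $T_0$ acts as $N\omega$, where $\omega=\sum_au_ap_a^{(1)}$ and
$N=N_{V,V^{m-1}}\in E$. That the words in $T_0,\dots,T_{m-1}$ span $\K\otimes E$ means
that some determinant, a polynomial in the $u_a$ over $\K_0$, is nonzero. So it is
enough to prove this over $\K_0(t)$, after substituting $u_a=t^{2a}$.

Fix $i$ and put $p=\sum_{a\leq i}p_a^{(1)}$. The operator
$\delta=\omega(\omega+t^{2i+1})^{-1}$ is regular at $t=0$, with value $p$. The algebra
generated by $T_0$ over $\K_0(t)$ contains
\[
g_i=T_0(T_0+t^{2i+1})^{-1}=N\delta\,(N\delta+1-\delta)^{-1}.
\]
By Lemma \ref{L:triangular}, the operator $Np+1-p$ is unitriangular and
$p(Np+1-p)=Np$. Thus $g_i$ is also regular at $t=0$, with value $p$. By Step 1 there
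are words in $g_1,\dots,g_d,T_1,\dots,T_{m-1}$ whose values at $t=0$ span $E$. These
words span $\K_0(t)\otimes E$, as required.

\emph{Step 3: semisimplicity.}
The algebra $\mathcal{H}_m$ does not depend on the $l_i$. Apply what we have proved to
the Levi subalgebra with $d$ blocks of size $m$. By \eqref{E:dimension},
$\mathcal{H}_m$ surjects onto a semisimple algebra of dimension $d^m m!$, and is
therefore isomorphic to it. So its quotient $B_m$ is semisimple, for any $\ell$.
\end{proof}

\subsection{Twisting by the determinant}

\begin{Lemma}\label{L:stable}
Let $f\colon X\to Y$ be a morphism of $\Q$ with $\deg X=\deg Y$. For all large $k$ we
have $\iota_Y(f\otimes\id_{D^k})\pi_X\in B_m$, in the notation of Lemma \ref{L:retract}.
\end{Lemma}

\begin{proof}
Call a morphism \emph{polynomial} if it is a sum of composites $\pi b\iota$ with $\pi$
and $\iota$ planar and $b$ in some $B_m$. Planar morphisms $V^m\to V^{m'}$ vanish for
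$m\neq m'$, and lie in $B_m$ for $m=m'$ by Schur--Weyl duality. So polynomial morphisms
are closed under composition, and polynomial endomorphisms of $V^m$ lie in $B_m$. They
are also closed under $-\otimes\id_W$ if $W$ is a planar retract of a power of $V$.

Call $f$ \emph{good} if $f\otimes\id_{D^k}$ is polynomial for all large $k$. We must show
that all morphisms are good. Good morphisms are closed under linear combinations and
composition, and planar ones are good by Lemma \ref{L:retract}. This leaves the coils
and their inverses.

Since $\chi=0$, we have $x^{\pm1}\in B_1$. So $x^{\pm1}\otimes\id_W$ is good for every $W$,
by Lemma \ref{L:retract}. As $\rho_{V,W}=\beta_{V,W}(x\otimes\id_W)$, the morphisms
$\rho_{V,W}^{\pm1}$ are good. By \eqref{E:coil}, $\rho_{Z,W}^{\pm1}$ is then good if $Z$ is
a power of $V$, or a planar retract of one. For arbitrary $Z$, choose $k$ such that
$Z\otimes D^k$ is such a retract. Then
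\[
\rho_{Z,D^k\otimes W}=\rho_{D^k,W\otimes Z}^{-1}\,\rho_{Z\otimes D^k,W}
\]
and its inverse are good. Every object has a planar isomorphism to some $D^k\otimes W$,
so we are done by \eqref{E:coil}.
\end{proof}

\subsection{Fullness and faithfulness}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(a)} and \textup{(b)}]
We show that $F\colon\Q\to\Fund\ell$ is fully faithful. Only objects of equal degree
need to be considered. Recall that $-\otimes D^k$ is an autoequivalence of both
categories and commutes with $F$.

\emph{Fullness.}
Let $\varphi\in\Hom_\ell(X,Y)$ and take $k$ large. By Lemma \ref{L:thin} there is
$b\in B_m$ with $F(b)=\iota_Y(\varphi\otimes\id_{D^k})\pi_X$. Write
$\pi_Yb\,\iota_X=f\otimes\id_{D^k}$ with $f\in\Hom_\Q(X,Y)$. Then $F(f)=\varphi$.

\emph{Faithfulness.}
First let $f\in\Hom_\Q(\one,Y)$ satisfy $F(f)=0$. Put $f'=f\otimes\id_{D^k}$, with $k$ so
large that $b=\iota_Yf'\pi_\one$ lies in $B_m$ (Lemma \ref{L:stable}). As $B_m$ is
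semisimple, there is $b'\in B_m$ with $bb'b=b$. It follows that
\[
f'=f'e,\qquad\text{where}\quad e=\pi_\one b'\iota_Yf'\in\End_\Q(D^k).
\]
By \eqref{E:scalar}, $e$ is a scalar. Since $F(f')=0$ we have $F(e)=0$, so this scalar
is zero. Hence $f'=0$, and $f=0$.

Now let $X$ and $Y$ be arbitrary. The mutually inverse maps
$f\mapsto(f\otimes\id_{X^*})\coev_X$ and $g\mapsto(\id_Y\otimes\ev_X)(g\otimes\id_X)$ only
tensor $f$ and $g$ on the right, so they are defined on $\Q$. Therefore
\[
\Hom_\Q(X,Y)\cong\Hom_\Q(\one,Y\otimes X^*)
\cong\Hom_\ell(\one,Y\otimes X^*)\cong\Hom_\ell(X,Y).
\]
So $F$ maps $\Hom_\Q(X,Y)$ onto a space of the same finite dimension, and is injective
on it.

Thus $\I=\J$, and (a) follows from \eqref{E:completion}. For $q=1$ the functor $F$ is
pivotal by Lemma \ref{L:well}. Its kernel $\J$ is then a two-sided tensor ideal, which
gives (b).
\end{proof}

\subsection{The Cartan subalgebra}\label{SS:cartan}

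\begin{proof}[Proof of Theorem \ref{T:main}\textup{(c)}]
Here $d=n$, and we have to show that $\chi\in\J_0$. Let
$\mathsf{m}_k\colon V\otimes\Lambda^{k-1}\to\Lambda^k$ be the merge and
$\mathsf{s}_k\colon\Lambda^k\to\Lambda^{k-1}\otimes V$ the split. Consider the two webs
\[
\mathsf{I}_k=\mathsf{s}_{k+1}\mathsf{m}_{k+1},
\qquad
\mathsf{H}_k=(\mathsf{m}_k\otimes\id_V)(\id_V\otimes\mathsf{s}_k)
\]
from $V\otimes\Lambda^k$ to $\Lambda^k\otimes V$. The expansion of a crossing into webs
\cite[Corollary 6.2.3]{CKM} reads
$\beta_{\Lambda^k,V}^{-1}=a_k\mathsf{I}_k+b_k\mathsf{H}_k$, with nonzero scalars $a_k$ and
$b_k$. We take closures. By \eqref{E:tensor} and \eqref{E:coil} we have
$\langle\beta_{\Lambda^k,V}^{-1}\rangle=c_{\Lambda^k}\otimes\id_V$ and
$\langle\id_{V\otimes V}\rangle=x$, and \eqref{E:closure} gives
$\langle\mathsf{H}_k\rangle=\langle\id_V\otimes\mathsf{I}_{k-1}\rangle
=\langle\mathsf{I}_{k-1}\rangle x$. Hence
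\[
e_k(\mathbf{z})\,\id_V\equiv
a_k\langle\mathsf{I}_k\rangle+b_k\langle\mathsf{I}_{k-1}\rangle x
\pmod{\J_0}\qquad(1\leq k\leq n).
\]
Starting from $\langle\mathsf{I}_0\rangle=\id_V$, we get
$\langle\mathsf{I}_k\rangle\equiv P_k(x)$ for a polynomial $P_k$ over $\K$ of degree
exactly $k$. But $\mathsf{I}_n$ factors through $\Lambda^{n+1}=0$, so $P_n(x)\in\J_0$.
Applying $F$ shows that $u_1,\dots,u_n$ are roots of $P_n$. Thus $P_n(x)$ is a nonzero
scalar multiple of $\chi$.
\end{proof}

\begin{thebibliography}{SSW25}

\bibitem[APW91]{APW} H.~H. Andersen, P. Polo and K. Wen,
\emph{Representations of quantum algebras}, Invent. Math. 104 (1991), 1--59.

\bibitem[Ar94]{Ar} S. Ariki,
\emph{On the semi-simplicity of the Hecke algebra of
$(\mathbb{Z}/r\mathbb{Z})\wr\mathfrak{S}_n$}, J. Algebra 169 (1994), 216--225.

\bibitem[AK94]{AK} S. Ariki and K. Koike,
\emph{A Hecke algebra of $(\mathbb{Z}/r\mathbb{Z})\wr\mathfrak{S}_n$ and construction of
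its irreducible representations}, Adv. Math. 106 (1994), 216--243.

\bibitem[ATY95]{ATY} S. Ariki, T. Terasoma and H. Yamada,
\emph{Schur--Weyl reciprocity for the Hecke algebra of
$(\mathbb{Z}/r\mathbb{Z})\wr\mathfrak{S}_n$}, J. Algebra 178 (1995), 374--390.

\bibitem[CK18]{CK} S. Cautis and J. Kamnitzer,
\emph{Quantum K-theoretic geometric Satake: the $\mathrm{SL}_n$ case},
Compos. Math. 154 (2018), 275--327.

\bibitem[CKM14]{CKM} S. Cautis, J. Kamnitzer and S. Morrison,
\emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014), 351--390.

\bibitem[DM02]{DM} J. Donin and A. Mudrov,
\emph{Explicit equivariant quantization on coadjoint orbits of
$\mathrm{GL}(n,\mathbb{C})$}, Lett. Math. Phys. 62 (2002), 17--32.

\bibitem[DPS98]{DPS} J. Du, B. Parshall and L. Scott,
\emph{Quantum Weyl reciprocity and tilting modules},
Comm. Math. Phys. 195 (1998), 321--352.

\bibitem[El15]{El} B. Elias,
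\emph{Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem[EV99]{EV} P. Etingof and A. Varchenko,
\emph{Exchange dynamical quantum groups}, Comm. Math. Phys. 205 (1999), 19--52.

\bibitem[Ja96]{Ja} J.~C. Jantzen,
\emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[Ji86]{Ji} M. Jimbo,
\emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the Yang--Baxter equation},
Lett. Math. Phys. 11 (1986), 247--252.

\bibitem[Ka95]{Ka} C. Kassel,
\emph{Quantum groups}, Grad. Texts in Math. 155, Springer, 1995.

\bibitem[LTV23]{LTV} A. Lacabanne, D. Tubbenhauer and P. Vaz,
\emph{Annular webs and Levi subalgebras}, J. Comb. Algebra 7 (2023), 283--326.
We refer to the arXiv version, arXiv:2204.00947.

\bibitem[LT21]{LT} G. Latifi and D. Tubbenhauer,
\emph{Minimal presentations of $\gl_n$-web categories}, arXiv:2112.12688.

\bibitem[MS21]{MS} Y. Mousaaid and A. Savage,
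\emph{Affinization of monoidal categories},
J. \'Ec. polytech. Math. 8 (2021), 791--829; arXiv:2010.13598.

\bibitem[PS95]{PS} P. Pyatov and P. Saponov,
\emph{Characteristic relations for quantum matrices}, J. Phys. A 28 (1995), 4415--4421.

\bibitem[QW18]{QW} H. Queffelec and P. Wedrich,
\emph{Extremal weight projectors II}, arXiv:1803.09883.

\bibitem[SS99]{SS} M. Sakamoto and T. Shoji,
\emph{Schur--Weyl reciprocity for Ariki--Koike algebras},
J. Algebra 221 (1999), 293--314.

\bibitem[SSS26]{SSS} H. Salmasian, A. Savage and Y. Shen,
\emph{Affinizations and braided module categories}, arXiv:2610.39456.

\bibitem[SSW25]{SSW} Y. Shen, L. Song and W. Wang,
\emph{Affine and cyclotomic $q$-Schur categories via webs}, arXiv:2504.10270.

\end{thebibliography}

\end{document}
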